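\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\TT}{\tilde{\mathscr T}}
\newcommand{\II}{\mathcal I}
\newcommand{\KK}{\mathscr K}
\newcommand{\tk}{\tilde K}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Toep}{\mathrm{Toep}}
\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Contexts, Characters and the Ideals of a $C^*$-Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

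\begin{abstract}
De Silva and Barbosa proved that the ultraweakly closed ideals of a von Neumann algebra correspond to the unitarily invariant, compatible families of ideals of its commutative subalgebras. They conjectured the same for the closed ideals of every unital $C^*$-algebra. We disprove this conjecture and determine how much of it is true.

The only obstruction lies in the space of characters. The conjecture holds whenever this space has dimension at most one, and so for all simple algebras, all algebras of real rank at most one, and all matrix algebras $M_n(B)$ with $n\ge2$. It fails for $C^*(\mathbb F_2)$, and every compact polyhedron of dimension at least two is the character space of a separable type I counterexample. With no hypothesis on the algebra, we classify the invariant families and show that the closed ideals are exactly the meets of prime elements in the lattice these families form. The diagram of commutative subalgebras therefore always determines the ideal lattice.

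We also disprove the companion conjecture on $K$-theory, both before and after stabilisation.
\end{abstract}

\tableofcontents

\section{Introduction}

A commutative algebra of observables can be exchanged for a space of states, and its closed ideals for the open subsets of that space. A noncommutative algebra has no such space, but each of its \emph{contexts}, or unital commutative sub-$C^*$-algebras, has one. The spectral presheaf of Hamilton, Isham and Butterfield \cite{HIB} assembles these spaces into a diagram. De Silva and Barbosa \cite{dSB} added to the diagram the maps induced by inner automorphisms, and proposed the result as a geometric model of the algebra. The proposal comes with a test: apply a topological functor to each space, take the limit or colimit, and compare the outcome with the accepted noncommutative version of that functor.

For the lattice of open sets, the limit is the lattice $\TT(A)$ of \emph{invariant partial ideals} of $A$. The expected answer is the lattice $\II(A)$ of closed two-sided ideals, called \emph{total ideals}. The conjecture that $\TT\simeq\II$ appears in \cite{dS,dSB14,dSB}, and its analogue for von Neumann algebras is the principal theorem of \cite[Section 6]{dSB}. To our knowledge, the conjecture itself had been established only for commutative and for finite-dimensional algebras. Even the AF case is left open in \cite[Section 7]{dSB}.

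For $K$-theory, the colimit is a group $\tk(A)$. The other main theorem of \cite{dSB} states that $K_0\simeq\tk_f\circ\KK$, where $\KK$ is stabilisation and $\tk_f$ uses only finite-dimensional contexts. Whether $K_0\simeq\tk$, or at least $K_0\simeq\tk\circ\KK$, is left open there.

We settle all of these questions. For ideals, the test is passed on the whole of the algebra that characters cannot see. It can fail on the remaining, commutative, quotient, because functions on the character space need not lift to commuting elements. Even then the total ideals can be picked out from the order structure of $\TT(A)$.

\subsection*{Summary of main results}

Let $A$ be a unital $C^*$-algebra and $X$ its compact, possibly empty, space of characters. The first result needs no hypothesis. Recall that an element $P$ of a complete lattice is \emph{prime} if it is not the top element and $R\wedge S\le P$ implies $R\le P$ or $S\le P$.

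\begin{theorem}\label{thm:prime}
For every unital $C^*$-algebra $A$:
\begin{enumerate}[(i)]
\item the prime elements of $\TT(A)$ are exactly the prime total ideals of $A$;
\item an invariant partial ideal is total if and only if it is a meet of prime elements;
\item all invariant partial ideals are total if and only if $\TT(A)\cong\II(A)$ as lattices, if and only if $\TT(A)$ is distributive.
\end{enumerate}
\end{theorem}

The second result proves the conjecture for a class that includes all simple algebras and all algebras of real rank at most one. It implies the von Neumann algebraic theorem of \cite{dSB}.

\begin{theorem}\label{thm:dim}
If $\dim X\le1$, and in particular if $A$ has no characters, then every invariant partial ideal of $A$ is total. Consequently $\II\simeq\TT\circ M_n$ on the category of all unital $C^*$-algebras, for each $n\ge2$.
\end{theorem}

The third result shows that the dimension bound is optimal, and identifies the character spaces that force the conjecture to hold. A \emph{weak partial ideal} is defined like a partial ideal, but using only the contexts generated by one self-adjoint element (Definition~\ref{def:weak}).

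\begin{theorem}\label{thm:counter}
The conjecture $\TT\simeq\II$ is false: $\TT(C^*(\mathbb F_2))$ is not distributive. For a compact Hausdorff space $X$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\TT(A)\cong\II(A)$ for every unital $C^*$-algebra $A$ with character space $X$;
\item every weak partial ideal of $C(X)$ is total.
\end{enumerate}
If $X$ is metrisable and these conditions fail, then (a) fails for a separable type I algebra. If $X$ is also locally connected and semilocally simply connected, for instance a polyhedron or a manifold, then the conditions hold if and only if $\dim X\le1$.
\end{theorem}

Theorem~\ref{thm:class} completes the picture by describing every element of $\TT(A)$, for every $A$, through a total ideal of $A$ and a weak partial ideal of $C(X)$. Finally, the restriction to finite-dimensional contexts in the $K$-theory theorem of \cite{dSB} cannot be removed.

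\begin{theorem}\label{thm:K}
Let $B$ be $C(S^2)\otimes\KK$, or $M_n(C(S^2))$ with $n\ge2$. Then $\tk(B)$ contains a copy of $\Z^3$, whereas $K_0(B)\cong\Z^2$. Hence neither $\tk$ nor $\tk\circ\KK$ is isomorphic to $K_0$.
\end{theorem}

\subsection*{Outline}
\begin{itemize}
\item Section~\ref{sec:background} gives the definitions and discusses related work on quasi-states.
\item Section~\ref{sec:characters} shows that an invariant partial ideal is determined by the total ideal it generates and by its image in $C(X)$.
\item Section~\ref{sec:prime} proves Theorem~\ref{thm:prime}.
\item Section~\ref{sec:dim} proves Theorem~\ref{thm:dim} and the classification.
\item Section~\ref{sec:counter} constructs the counterexamples and proves Theorem~\ref{thm:counter}.
\item Section~\ref{sec:K} proves Theorem~\ref{thm:K}.
\item Section~\ref{sec:conclusions} draws conclusions and records what remains open.
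\end{itemize}

\subsection*{Notation}
Throughout, $A$ is a unital $C^*$-algebra with character space $X$, and $\rho\colon A\to C(X)$ is the canonical surjection. Dimension means covering dimension, with $\dim\emptyset=-1$. We write $J_+$ for the positive cone of $J$, and $\gen S$ for the total ideal generated by an element or subset $S$. For positive $b$, the notation $b\lhd e$ means that $e$ is a positive contraction with $eb=b$. Functions used in functional calculus are continuous. Standard facts about $C^*$-algebras can be found in \cite{Ped79}.

\section{Background and motivation}\label{sec:background}

\subsection{Partial and total ideals}

Partial ideals were introduced by Reyes \cite{Reyes}. We use the formulation of \cite{dSB}.

\begin{definition}
A \emph{partial ideal} of $A$ assigns a closed ideal $\pi(V)\subset V$ to each context $V$, in such a way that $\pi(V)=\pi(V')\cap V$ whenever $V\subset V'$. It is \emph{invariant} if $\pi(uVu^*)=u\pi(V)u^*$ for all unitaries $u\in A$.
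\end{definition}

The limit $\TT(A)$ is the set of invariant partial ideals, ordered contextwise \cite[Section 6.1]{dSB}. A total ideal $J$ gives the invariant partial ideal $V\mapsto J\cap V$, and we call the partial ideals of this form \emph{total}.

\begin{conjecture}[\cite{dS,dSB14,dSB}]\label{conj}
Every invariant partial ideal of a unital $C^*$-algebra is total, so that $\TT\simeq\II$.
\end{conjecture}

It is convenient to replace $\pi$ by the set $P=\bigcup_V\pi(V)_+$. Since $P\cap V=\pi(V)_+$, partial ideals are the same as subsets $P\subset A_+$ that meet each context in the positive cone of a closed ideal. In this language, invariance means $uPu^*=P$, meets are intersections, and a unital $*$-homomorphism acts by taking preimages in the positive cone. The total ideal $J$ corresponds to $J_+$. We regard $\II(A)$ as a subset of $\TT(A)$ in this way. The inclusion is natural in $A$ and preserves meets.

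\begin{definition}\label{def:weak}
A \emph{weak partial ideal} of $A$ is a subset $P\subset A_+$ that meets $C^*(1,h)$ in the positive cone of a closed ideal, for each self-adjoint $h\in A$. It is \emph{invariant} if $uPu^*=P$ for all unitaries $u$, and \emph{total} if $P=J_+$ for a total ideal $J$.
\end{definition}

In a commutative algebra, every partial ideal is total and every weak partial ideal is invariant. A weak partial ideal, however, need not be total.

\subsection{Quasi-states and quasitraces}

A quasi-state on $C(X)$ is a functional that is a state on each subalgebra $C^*(1,h)$ with $h$ real. Aarnes \cite{Aarnes} found nonlinear quasi-states on the square. When $\dim X\le1$ there are none, by the Wheeler--Shakhmatov theorem; see \cite{GL}, and \cite{BC} for an earlier result of this kind. Kirchberg, in unpublished work reported in \cite[Section 2]{MR}, used the example of Aarnes to construct a quasitrace that is not a $2$-quasitrace.

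An invariant partial ideal resembles the null set of a quasitrace, and Sections~\ref{sec:dim} and~\ref{sec:counter} are guided by this analogy. Lemma~\ref{lem:grid} is a counterpart of the Wheeler--Shakhmatov theorem, and Proposition~\ref{prop:triangle} is a variant of the construction of Aarnes. The idea of pulling such an object back to a noncommutative algebra is taken from Kirchberg's example. Our statements differ from theirs, and we prove them in full.

\section{Partial ideals and characters}\label{sec:characters}

In this section, $P$ is an invariant weak partial ideal of $A$.

\subsection{Technical preliminaries}

\begin{lemma}\label{lem:little}
\begin{enumerate}[(i)]
\item If $a\in P$ and $f\ge0$ satisfies $f(0)=0$, then $f(a)\in P$.
\item Let $a\in A_+$. If for every $t>0$ there is $f\ge0$ with $f(t)>0$ and $f(a)\in P$, then $a\in P$. This applies when $(a-\eps)_+\in P$ for all $\eps>0$.
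\item If $a,b\in P$ and $ab=0$, then $a+b\in P$.
\item If $b\lhd e$, then $b,e\in C^*(1,e+b)$. If moreover $e\in P$, then $b\in P$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i) and (ii), note that $P\cap C^*(1,a)$ consists of the positive functions vanishing on some closed subset of the spectrum of $a$. For (iii), both $a$ and $b$ lie in $C^*(1,a-b)$. For (iv), put $h=e+b$. Then $e=\min(h,1)$ and $b=(h-1)_+$, and $b=eb$ lies in any ideal of $C^*(1,h)$ that contains $e$.
\end{proof}

The next lemma is a case of a theorem of Pedersen \cite{Ped87} and R{\o}rdam \cite{Ror88}. We include a short proof.

\begin{lemma}\label{lem:polar}
Let $x\in A$ be a limit of invertible elements. Then $(x^*x-\eps)_+$ and $(xx^*-\eps)_+$ are unitarily equivalent for every $\eps>0$. Hence $x^*x\in P$ if and only if $xx^*\in P$.
\end{lemma}
\begin{proof}
In $A^{**}$, write $x=v|x|$ and let $p,q$ be the spectral projections of $x^*x$ and $xx^*$ for $(\eps,\infty)$. The element $w=\max(x^*x,\eps)^{-1}x^*\in A$ satisfies $wxp=p$ and $qxw=q$. For an invertible $y$ close enough to $x$, we can define invertible elements
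\[
y_1=(1+(y-x)w)^{-1}y,\qquad z=y_1(1+w(y_1-x))^{-1}.
\]
From $(1+(y-x)w)xp=yp$ we get $y_1p=xp$, and then $zp=xp$. From $qx(1+w(y_1-x))=qy_1$ we get $qz=qx$. As $xp=qx$, it follows that $z^*zp=z^*qx=x^*xp$. Thus $p$ commutes with $|z|$ and $|z|p=|x|p$. The unitary $u=z|z|^{-1}$ therefore satisfies $up=vp$, and conjugates $(x^*x-\eps)_+$ to $(xx^*-\eps)_+$. The last claim follows from invariance and Lemma~\ref{lem:little}(i),(ii).
\end{proof}

\begin{lemma}\label{lem:closed}
The set $P$ is norm closed. It is also hereditary: if $a\in P$ and $0\le b\le\lambda a$ for some $\lambda>0$, then $b\in P$.
\end{lemma}
\begin{proof}
We first observe that
\begin{equation}\label{eq:conj}
gbg^*\in P\quad\text{whenever $b\lhd e$, $e\in P$ and $g$ is invertible.}
\end{equation}
Indeed, $x=gb^{1/2}$ is a limit of invertible elements and $x^*x\lhd e$. So $x^*x\in P$, and Lemma~\ref{lem:polar} gives $xx^*\in P$.

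Let $a$ lie in the closure of $P$, and put $c=(a-\eps)_+$. Choose $f,k\colon[0,\infty)\to[0,1]$ with $f=1$ on $[\eps,\infty)$, $kf=f$ and $k(0)=0$. Choose $b\in P$ with $\|f(b)-f(a)\|<1$. Then $g=1+f(b)-f(a)$ is invertible and $gc=f(b)c$, so that $gc^2g^*\lhd k(b)\in P$. Applying \eqref{eq:conj} with $g^{-1}$ gives $c^2\in P$, and so $c\in P$. As $\eps$ was arbitrary, $a\in P$.

If $a\in P$ and $0\le b\le\lambda a$, then $b$ is a limit of elements $f(a)bf(a)$ with $f\ge0$ vanishing near $0$. Each of these satisfies $f(a)bf(a)\lhd k(a)$ for a suitable $k$ with $k(0)=0$, and so lies in $P$.
\end{proof}

\subsection{Main lemma}

The difficulty is to add elements that do not commute. The following lemma does so when there is room to move one summand away from the other.

\begin{lemma}\label{lem:room}
Let $a,b\in P$ and $c\in\gen a_+$, with $ab=ac=0$. Then $b+c\in P$.
\end{lemma}
\begin{proof}
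Consider an element $z=a^{1/2}yc^{1/n}$ with $y\in A$ and $n\ge1$. It satisfies $z^2=0$, $bz=0$ and $za=0$. Since $zz^*$ is dominated by a multiple of $a$, it lies in $P$. It is orthogonal to $b$, so $b+zz^*\in P$.

Put $x=b^{1/2}+z$. For $t>0$, the element $x+t=(b^{1/2}+t)(1+z/t)$ is invertible. Moreover,
\[
x^*x=b+z^*z,\qquad xx^*\le2(b+zz^*).
\]
Lemmas~\ref{lem:closed} and~\ref{lem:polar} now give $b+z^*z\in P$. This element is again orthogonal to $a$, so the step can be repeated, and $b+\sum_iz_i^*z_i\in P$ for any finitely many $z_i$ of the above form.

Finally, $c\in\gen a_+$ is a limit of finite sums $\sum_iy_i^*ay_i$, and $c=\lim_nc^{1/n}cc^{1/n}$. Hence $c$ is a limit of sums $\sum_iz_i^*z_i$, and $b+c\in P$ because $P$ is closed.
\end{proof}

\begin{proposition}\label{prop:union}
If $a\in P$, then $\gen a_+\subset P$.
\end{proposition}
\begin{proof}
Fix $\eps>0$ and put $a_0=(a-2\eps)_+$. As $P$ is closed, it suffices to show that each positive contraction $c\in\gen{a_0}$ lies in $P$. Choose $f,k\colon[0,\infty)\to[0,1]$ with
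\[
f(0)=0,\quad f=1\text{ on }[\eps,\infty),\qquad k=0\text{ on }[0,\eps],\quad k=1\text{ on }[2\eps,\infty),
\]
and set
\[
d=(1-f(a))\,c\,(1-f(a)),\qquad e=f(a)+d.
\]
Then $0\le e\le f(a)+(1-f(a))^2\le1$ and $k(a)\lhd e$.

The elements $(f-k)(a)\in P$ and $d\in\gen{a_0}_+$ are both orthogonal to $a_0\in P$. By Lemma~\ref{lem:room}, their sum $e-k(a)$ lies in $P$. So does $k(a)$. By Lemma~\ref{lem:little}(iv), these two elements belong to $C^*(1,e+k(a))$, and therefore $e\in P$. Since
\[
c\le2f(a)cf(a)+2d\le2e,
\]
heredity gives $c\in P$.
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{thm:sat}
Let $a\in P$ and $c\in\gen P_+$. If every character that vanishes on $a$ also vanishes on $c$, then $c\in P$. In particular,
\[
P=\{c\in\gen P_+\mid\rho(c)\in\rho(P)\}.
\]
\end{theorem}
\begin{proof}
Call a total ideal $N$ \emph{absorbed} if $(J+N)_+\subset P$ for every total ideal $J$ with $J_+\subset P$. Finite sums of absorbed ideals are absorbed, and $P$ is closed. So there is a largest absorbed ideal, which we denote by $N$.

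\emph{Step 1: if $z^2=0$ and $z^*z\in P$, then $z\in N$.}
It suffices to show that $\gen b$ is absorbed, where $b=(z^*z-\eps)_+\in P$. Choose $g=f(z^*z)$ with $f(0)=0$ and $b\lhd g$. Let $J$ be a total ideal with $J_+\subset P$, let $d\in J_+$, and put
\[
d'=(1-g)d(1-g)+zdz^*\in J_+ .
\]
We have $b(1-g)=0$ and $bz=0$, so $bd'=0$ and $d'+b\in P$. Modulo $\gen{d'}$, both $(1-g)d^{1/2}$ and $zd^{1/2}$ vanish. The latter forces $gd^{1/2}$ to vanish, and therefore $d\in\gen{d'}$. Hence $\gen d+\gen b\subset\gen{d'+b}$, whose positive cone lies in $P$ by Proposition~\ref{prop:union}. The ideals $\gen d+\gen b$ exhaust $J+\gen b$ as $d$ varies, so $\gen b$ is absorbed.

\emph{Step 2: $\gen P\cap\ker\rho\subset N$.}
Otherwise some irreducible representation $\tau$ of $A$ vanishes on $N$ but not on $\gen P\cap\ker\rho$. It has dimension at least two, and $\tau(d)\ne0$ for some $d\in P$. Thus $\tau$ is irreducible on $\gen d$. Take orthonormal vectors $\xi,\eta$. By Kadison's transitivity theorem there are $h=h^*$ and $y$ in $\gen d$ with
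\[
\tau(h)\xi=\xi,\qquad\tau(h)\eta=-\eta,\qquad\tau(y)\eta=\xi.
\]
The element $z=h_+yh_-$ satisfies $z^2=0$ and $\tau(z)\eta=\xi$. Also $z^*z\in P$, by Proposition~\ref{prop:union}. Step 1 gives $z\in N$, a contradiction.

\emph{Step 3.} The hypothesis on $c$ says that $\rho(c)\in\gen{\rho(a)}=\rho(\gen a)$. Hence
\[
c\in\gen a+(\gen P\cap\ker\rho)\subset\gen a+N .
\]
Since $\gen a_+\subset P$ and $N$ is absorbed, $c\in P$.
\end{proof}

If $A$ has no characters, the theorem already says that $P=\gen P_+$. In general we shall use the following criterion.

\begin{corollary}\label{cor:additive}
If $P$ is closed under addition, then it is total.
\end{corollary}
\begin{proof}
The ideals $\gen a$ with $a\in P$ then form a directed family whose union is dense in $\gen P$. Apply Proposition~\ref{prop:union} and Lemma~\ref{lem:closed}.
\end{proof}

\section{Reconstructing the ideal lattice}\label{sec:prime}

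Joins in $\TT(A)$ may be smaller than sums of ideals. One lemma is enough to control them.

\begin{lemma}\label{lem:split}
Let $P\in\TT(A)$, $a,b\in P$ and $\eps>0$. Put
\[
W=\gen{(a+b-\eps)_+},\qquad J_1=\gen{(\eps+a-b)_+},\qquad J_2=\gen{(\eps-a+b)_+}.
\]
In the lattice $\TT(A)$ we have $J_1\vee J_2=A$, $\;W\wedge J_1\le P$ and $W\wedge J_2\le P$.
\end{lemma}
\begin{proof}
The generators of $J_1$ and $J_2$ commute and have invertible sum. A partial ideal containing both therefore contains $1$, and so equals $A_+$.

Let $\chi$ be a character with $\chi(a)=0$. If $\chi(b)\le\eps$ then $\chi$ vanishes on $W$, and if $\chi(b)\ge\eps$ then it vanishes on $J_1$. In either case it vanishes on $W\cap J_1$. Since $W\subset\gen P$, Theorem~\ref{thm:sat} gives $(W\cap J_1)_+\subset P$. The case of $J_2$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
We use the notation of Lemma~\ref{lem:split}. If $W\le P$ for all choices of $a$, $b$ and $\eps$, then $P$ is closed under addition by Lemma~\ref{lem:little}(ii), and so it is total.

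(i) Let $P$ be a prime element. If $W\not\le P$, then $J_1\le P$ and $J_2\le P$, so $P$ is the top element. This is excluded, and therefore $P$ is total. As meets of total ideals are their intersections, it is a prime ideal.

Conversely, let $J$ be a prime total ideal, and let $R,S\in\TT(A)$ with $R\not\le J$ and $S\not\le J$. Choose $r\in R\setminus J$ and $s\in S\setminus J$. Then $\gen r\cap\gen s\not\subset J$, while $(\gen r\cap\gen s)_+\subset R\cap S$ by Proposition~\ref{prop:union}. Hence $R\wedge S\not\le J$.

(ii) Every total ideal is an intersection of primitive ideals, which are prime. Conversely, any intersection of total ideals is total. So (ii) follows from (i).

(iii) The lattice $\II(A)$ is distributive, so only one implication needs proof. If $\TT(A)$ is distributive, then for every $P$ and all $a,b,\eps$,
\[
W=W\wedge(J_1\vee J_2)=(W\wedge J_1)\vee(W\wedge J_2)\le P .
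\]
Hence every $P$ is total.
\end{proof}

One aim of Conjecture~\ref{conj} was to obtain the topology of the primitive ideal space from the diagram of contexts \cite[Section 7]{dSB}. This can be done whether or not the conjecture holds for $A$.

\begin{corollary}
Give the set of prime elements of $\TT(A)$ the closed sets $\{R\mid R\ge P\}$, for $P\in\TT(A)$. The resulting space is the prime ideal space of $A$ with its hull-kernel topology. Its lattice of open sets is $\II(A)$, and if $A$ is separable it is $\Prim(A)$.
\end{corollary}
\begin{proof}
A total ideal contains $P$ if and only if it contains $\gen P$. In a separable $C^*$-algebra, prime ideals are primitive \cite[Section 4.3]{Ped79}.
\end{proof}

\section{The role of the character space}\label{sec:dim}

\subsection{Inessential maps}

\begin{definition}
A continuous map $\phi\colon X\to\C=\R^2$ is \emph{inessential} if, for each closed square $S$ with sides parallel to the axes, the restriction $\phi\colon\phi^{-1}(\partial S)\to\partial S$ extends to a continuous map $\phi^{-1}(S)\to\partial S$.
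\end{definition}

\begin{lemma}\label{lem:iness}
The map $\phi$ is inessential in each of the following cases:
\begin{enumerate}[(i)]
\item $\dim X\le1$;
\item for every $\lambda\in\C$, the function $\phi-\lambda$ has a continuous logarithm on $\{\phi\ne\lambda\}$;
\item $\phi\in C^*(1,h)$ for some real $h\in C(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\dim X\le1$, every map from a closed subset of $X$ to the circle extends to $X$ \cite[Section 3.2]{Eng}. This gives (i). For (ii), let $\lambda$ be the centre of $S$, parametrise $\partial S$ by the angle about $\lambda$, and extend the imaginary part of the logarithm from $\phi^{-1}(\partial S)$ by Tietze's theorem. Case (iii) follows from (ii), because a nonvanishing continuous function on an open subset of $\R$ has a continuous logarithm.
\end{proof}

\begin{lemma}\label{lem:grid}
Let $P$ be an invariant weak partial ideal of $A$, and let $a,b\in P$. If $\rho(a)+i\rho(b)$ is inessential, then $a+b\in P$.
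\end{lemma}
\begin{proof}
Write $f=\rho(a)$, $g=\rho(b)$ and $I=\gen P$. Fix $\delta>0$, and consider the grid
\[
\Gamma=\{(s,t)\in\R^2\mid s\in\delta\Z\text{ or }t\in\delta\Z\}.
\]
Apply the definition to each of the finitely many squares of the grid that meet the range of $(f,g)$. The extensions agree on overlaps, and glue to a continuous map $(f',g')\colon X\to\Gamma$ with $|f'-f|\le\delta$ and $|g'-g|\le\delta$. Put $k=(f'+g'-2\delta)_+$. Then
\[
(f+g-4\delta)_+\le k\le f+g,
\]
so $k=\rho(c)$ for some $c\in I_+$. We claim that $c\in P$.

Fix $r>0$. The line $s+t=r+2\delta$ meets the range of $(f',g')$ in a finite set, and each point of this set has $s>\delta$ or $t>\delta$. Cover it by disjoint open sets $O_1\subset\{s>\delta\}$ and $O_2\subset\{t>\delta\}$. By compactness, there is a function $\theta\ge0$ with $\theta(0)=0$ and $\theta(r)>0$, supported so near $r$ that $(f',g')$ maps $\{\theta(k)>0\}$ into $O_1\cup O_2$. This splits $\theta(k)$ as a sum $k_1+k_2$ of positive continuous functions with $k_1k_2=0$, where $k_1$ vanishes wherever $f$ does and $k_2$ vanishes wherever $g$ does.

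Lift $k_1-k_2$ to a self-adjoint $d\in I$, so that $\rho(d_+)=k_1$ and $\rho(d_-)=k_2$. Theorem~\ref{thm:sat} gives $d_+,d_-\in P$, and hence $|d|\in P$. Since $\rho(\theta(c))=\rho(|d|)$, the same theorem gives $\theta(c)\in P$. As $r>0$ was arbitrary, Lemma~\ref{lem:little}(ii) proves the claim.

Finally, $(a+b-4\delta)_+\in I$ has image at most $\rho(c)$, so it lies in $P$ by Theorem~\ref{thm:sat}. As $\delta$ was arbitrary, $a+b\in P$.
\end{proof}

\subsection{Dimension at most one}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
If $\dim X\le1$, then every invariant partial ideal is closed under addition, by Lemmas~\ref{lem:iness}(i) and~\ref{lem:grid}. So it is total, by Corollary~\ref{cor:additive}. For $n\ge2$ the algebra $M_n(A)$ has no characters. Hence $J\mapsto M_n(J)_+$ is an order isomorphism from $\II(A)$ onto $\TT(M_n(A))$. It commutes with preimages, and so is natural in $A$.
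\end{proof}

\begin{corollary}\label{cor:classes}
Conjecture~\ref{conj} holds for every unital $C^*$-algebra that is simple, is properly infinite, absorbs the Jiang--Su algebra, or has real rank at most one. The last class contains all AF algebras, all von Neumann algebras and all algebras of stable rank one.
\end{corollary}
\begin{proof}
Apart from $\C$, the algebras in the first three classes have no characters. The real rank of $C(X)$ is $\dim X$, real rank does not increase under quotients, and stable rank one implies real rank at most one \cite{BP}.
\end{proof}

We can now recover the principal theorem of \cite[Section 6]{dSB}.

\begin{corollary}[de Silva--Barbosa]
Let $M$ be a von Neumann algebra. Let $\pi$ assign an ultraweakly closed ideal to each commutative von Neumann subalgebra, compatibly with inclusions and unitary conjugation. Then $\pi(V)=J\cap V$ for an ultraweakly closed two-sided ideal $J$ of $M$.
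\end{corollary}
\begin{proof}
The assignment $V\mapsto\pi(V'')\cap V$ is an invariant partial ideal of the $C^*$-algebra $M$. By Corollary~\ref{cor:classes} it comes from a norm closed ideal $J$. Take a maximal family of orthogonal nonzero projections in $J$, with sum $z$. If $V$ is the von Neumann subalgebra they generate, then $z\in\pi(V)\subset J$. For $a\in J_+$ we have $(1-z)a(1-z)=0$, since otherwise a spectral projection of this element would enlarge the family. Hence $J=zMz$, which is ultraweakly closed.
\end{proof}

\subsection{Classification of invariant partial ideals}

\begin{theorem}\label{thm:class}
For every unital $C^*$-algebra $A$, the map $P\mapsto(\gen P,\rho(P))$ is an order isomorphism from $\TT(A)$ onto the set of pairs $(I,Q)$ such that:
\begin{enumerate}[(i)]
\item $I$ is a total ideal of $A$;
\item $Q$ is a weak partial ideal of $C(X)$ with $\gen Q=\rho(I)$;
\item if $a,b\in I_+$ commute and $\rho(a),\rho(b)\in Q$, then $\rho(a+b)\in Q$.
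\end{enumerate}
The inverse sends $(I,Q)$ to $I_+\cap\rho^{-1}(Q)$. Moreover, $P$ is total if and only if $Q$ is.
\end{theorem}
\begin{proof}
Let $P\in\TT(A)$, $I=\gen P$ and $Q=\rho(P)$. Theorem~\ref{thm:sat} gives $P=I_+\cap\rho^{-1}(Q)$, and with it (iii). It also shows that $Q$ is hereditary. If $f$ lies in the closure of $Q$, lift it to $c\in I_+$. Each $(f-\eps)_+$ is dominated by an element of $Q$, so each $(c-\eps)_+$ lies in $P$, and hence $f\in Q$. Thus $Q$ is closed. For real $h\in C(X)$, the set $Q\cap C^*(1,h)$ is closed under addition by Lemmas~\ref{lem:iness}(iii) and~\ref{lem:grid}. A closed hereditary cone in a commutative $C^*$-algebra is the positive cone of a closed ideal. So $Q$ is a weak partial ideal, and it clearly generates $\rho(I)$.

Conversely, let $(I,Q)$ satisfy (i)--(iii), and put $P=I_+\cap\rho^{-1}(Q)$. By Lemma~\ref{lem:closed}, applied in $C(X)$, the set $Q$ is closed and hereditary. Together with (iii), this shows that $P$ meets each context in a closed hereditary cone. Also $P$ is invariant, since $\rho(uau^*)=\rho(a)$. So $P\in\TT(A)$, and $\rho(P)=Q$. The ideal $\gen P\subset I$ contains $I\cap\ker\rho$ and maps onto $\rho(I)$, so it equals $I$.

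The two maps are therefore mutually inverse, and both preserve inclusion. Finally, $P=I_+$ if and only if $Q=\rho(I)_+$.
\end{proof}

\section{Counterexamples}\label{sec:counter}

By Theorem~\ref{thm:class}, a counterexample needs two ingredients: a weak partial ideal of $C(X)$ that is not total, and an algebra with so few commuting pairs that condition (iii) holds.

\subsection{A weak partial ideal that is not total}

Let $\Delta$ be a closed triangle with sides $S_1,S_2,S_3$. Call a relatively open subset of $\Delta$ \emph{large} if one of its components meets all three sides. Since the components are path connected, this happens exactly when it contains a compact connected set that meets all three sides.

\begin{proposition}\label{prop:triangle}
Suppose that there is a continuous map $\theta\colon\Delta\to X$ with $\theta(S_1)\cap\theta(S_2)\cap\theta(S_3)=\emptyset$. Then
\[
Q=\{f\in C(X)_+\mid\{f\circ\theta>0\}\text{ is not large}\}
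\]
is a weak partial ideal of $C(X)$ that is not total.
\end{proposition}
\begin{proof}
Fix a real function in $C(X)$, and let $h\colon\Delta\to\R$ be its composite with $\theta$. Let $\mathcal U$ be the family of open sets $U\subset\R$ for which $h^{-1}(U)$ is not large, and let $U_0$ be their union. To see that $Q$ is a weak partial ideal, it suffices to show that $U_0\in\mathcal U$. For then a function $\psi\ge0$ of the given element lies in $Q$ exactly when $\psi$ vanishes off $U_0$.

Suppose instead that $h^{-1}(U_0)$ contains a compact connected set $T$ meeting all three sides. Cover $h(\Delta)$ by finitely many open intervals $L_j$, no three of which have a common point. Take them so short that each one meeting $h(T)$ lies in a member of $\mathcal U$. The components of the sets $h^{-1}(L_j)$ form an open cover of $\Delta$, from which we choose a finite subcover. No three of its members meet, so its nerve is a graph. The members are path connected and $\Delta$ is simply connected, so the nerve is simply connected, and hence a tree.

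The members meeting a given connected set span a subtree. The connected sets $S_1,S_2,S_3,T$ intersect pairwise, so their four subtrees do too. Pairwise intersecting subtrees of a tree have a common vertex. Thus a component of some $h^{-1}(L_j)$ meets all four sets. Then $L_j$ lies in a member of $\mathcal U$ although $h^{-1}(L_j)$ is large, a contradiction.

Finally, choose a partition of unity $f_1+f_2+f_3=1$ on $X$ with $f_i=0$ on $\theta(S_i)$. Each $f_i$ lies in $Q$, but $1$ does not. So $Q$ is not total.
\end{proof}

\subsection{Algebras with few commuting pairs}

Let $\Toep$ be the Toeplitz algebra, with symbol map $\sigma\colon\Toep\to C(\mathbb T)$ and $\ker\sigma=\KK$, the compact operators. We use the index theorem of Gohberg and Krein \cite{GK}: an element of $M_2(\Toep)$ with invertible symbol is Fredholm, and its index is minus the winding number of the determinant of the symbol.

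\begin{proposition}\label{prop:universal}
For each compact Hausdorff space $X$ there is a unital $C^*$-algebra $A_X$ with character space $X$, such that $\rho(y)$ is inessential for every normal $y\in A_X$. If $X$ is metrisable, then $A_X$ can be taken separable and of type I.
\end{proposition}
\begin{proof}
Embed $X$ in a cube $Y=[-1,1]^\Lambda$, taking $\Lambda=\mathbb N$ if $X$ is metrisable. We first construct a unital $C^*$-algebra $E$, a surjective $*$-homomorphism $q\colon E\to C(Y)$, a uniformly dense set $\mathcal L$ of loops $\gamma\colon\mathbb T\to Y$, and unital $*$-homomorphisms $\tau_\gamma\colon E\to\Toep$ such that
\begin{equation}\label{eq:symbol}
\sigma(\tau_\gamma(y))=q(y)\circ\gamma\qquad(y\in E,\ \gamma\in\mathcal L).
\end{equation}

In general, let $\mathcal L$ consist of all loops, and let $E$ be the algebra of all $(f,(T_\gamma))$ in $C(Y)\oplus\prod_\gamma\Toep$ with $\sigma(T_\gamma)=f\circ\gamma$ for every $\gamma$. The maps $q$ and $\tau_\gamma$ are the coordinate projections.

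If $\Lambda=\mathbb N$, we use a smaller algebra. Let $\mathcal L=\{\gamma_n\}$ be a dense sequence, and let $T_{n,j}$ be the Toeplitz operator whose symbol is the $j$-th coordinate of $\gamma_n$. These are self-adjoint contractions, and for fixed $n$ their commutators are compact. Using an approximate unit of $\KK$ that is quasicentral in $\Toep$, choose positive contractions $e_n\in\KK$ such that the elements $h_{n,j}=(1-e_n)T_{n,j}(1-e_n)$ satisfy
\[
\|[h_{n,j},h_{n,k}]\|<1/n\qquad(j,k\le n).
\]
Let $E\subset\prod_n\Toep$ be generated by $1$, the ideal $\bigoplus_n\KK$ and the sequences $h_j=(h_{n,j})_n$, and let $\tau_{\gamma_n}$ be the $n$-th projection. The $h_j$ commute modulo $\bigoplus_n\KK$, so they define a surjection $C(Y)\to E/\bigoplus_n\KK$. Following it by the symbol of the $n$-th coordinate gives $f\mapsto f\circ\gamma_n$. Since the loops are dense, the surjection is an isomorphism. This yields $q$ and \eqref{eq:symbol}, and shows that $E$ is separable and of type I.

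In both cases, define
\[
A_X=\{y\in M_2(E)\mid q(y)(x)\text{ is a scalar matrix for every }x\in X\},
\]
where $q$ is applied entrywise. This algebra is separable and of type I when $E$ is. Reading off the scalars gives a surjection $A_X\to C(X)$. Its kernel is a $2\times2$ matrix algebra over an ideal of $E$, and so has no characters. Hence $X$ is the character space of $A_X$, and this surjection is $\rho$.

Now let $y\in A_X$ be normal and $\lambda\in\C$. Put $D=\det(q(y)-\lambda)\in C(Y)$ and $O=\{D\ne0\}$. If $\gamma\in\mathcal L$ lies in $O$, then $\tau_\gamma(y)-\lambda$ is a normal Fredholm operator. Its index is zero, so $D\circ\gamma$ has winding number zero. By density the same holds for all loops in $O$. As $O$ is locally path connected, $D=e^\ell$ on $O$ for some continuous $\ell$.

On $X$ we have $D=(\rho(y)-\lambda)^2$. So on $X\cap O=\{\rho(y)\ne\lambda\}$, the function $(\rho(y)-\lambda)e^{-\ell/2}$ is continuous with values in $\{1,-1\}$. Hence $\rho(y)-\lambda$ has a continuous logarithm there, and Lemma~\ref{lem:iness}(ii) applies.
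\end{proof}

\subsection{Main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Condition (b) implies (a) by Theorem~\ref{thm:class}.

For the converse, let $Q$ be a weak partial ideal of $C(X)$ that is not total, and put
\[
P=\{a\in(A_X)_+\mid\rho(a)\in Q\}.
\]
This set is invariant, and it is closed and hereditary by Lemma~\ref{lem:closed} applied to $Q$. If $a,b\in P$ commute, then $a+ib$ is normal, so $\rho(a)+i\rho(b)$ is inessential. Lemma~\ref{lem:grid}, applied to $Q$ in the algebra $C(X)$, gives $a+b\in P$. Hence $P\in\TT(A_X)$. It is not total, because $\rho(P)=Q$ is not. By Theorem~\ref{thm:prime}(iii), $\TT(A_X)\not\cong\II(A_X)$. This proves the equivalence, together with the claim about type I algebras.

Now let $X$ be metrisable, locally connected and semilocally simply connected. If $\dim X\le1$, then (a) holds by Theorem~\ref{thm:dim}. Suppose that $\dim X\ge2$. By compactness, there is $\eta>0$ such that all loops of diameter less than $\eta$ are null-homotopic in $X$. The space $X$ is a finite union of locally connected continua of diameter less than $\eta$ \cite[Chapter 8]{Nad}. By the sum theorem for dimension, one of them has dimension at least two. A locally connected metric continuum without simple closed curves is a dendrite, and has dimension at most one \cite[Chapter 10]{Nad}. So $X$ contains a null-homotopic simple closed curve. A null-homotopy is a map $\theta\colon\Delta\to X$ that is injective on $\partial\Delta$, and Proposition~\ref{prop:triangle} shows that (b) fails.

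Finally, take $X=[0,1]^2$, with $Q$ and $P$ as above. Lift the two coordinate functions to self-adjoint elements $h_1,h_2\in A_X$. Let $\phi\colon C^*(\mathbb F_2)\to A_X$ send the free generators to $e^{ih_1}$ and $e^{ih_2}$. Then $\rho\circ\phi$ is surjective, by the Stone--Weierstrass theorem. The invariant partial ideal $\TT(\phi)(P)$ of $C^*(\mathbb F_2)$ therefore has image $Q$, and is not total. By Theorem~\ref{thm:prime}(iii), $\TT(C^*(\mathbb F_2))$ is not distributive.
\end{proof}

By contrast, the reduced algebra $C^*_r(\mathbb F_2)$ has no characters, and so satisfies the conjecture.

\section{The extension of topological $K$-theory}\label{sec:K}

\subsection{Technical background}

By the Serre--Swan theorem, the group $\tk(A)$ of \cite[Section 5]{dSB} is the colimit of the groups $K_0(V)$, taken over the contexts $V$ and the restrictions of inner automorphisms of $A$. The group $\tk_f(A)$ is the same colimit over the finite-dimensional contexts. For nonunital $B$ with unitalisation $B^+$, one sets $\tk(B)=\ker(\tk(B^+)\to\tk(\C))$, and likewise for $\tk_f$. Natural transformations between these functors and $K_0$ therefore extend to nonunital algebras.

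There is a canonical natural map $j\colon\tk_f\to\tk$. Since inner automorphisms act trivially on $K_0(A)$, the inclusions of the contexts induce a natural map $\kappa\colon\tk\to K_0$.

There is also a map $r\colon\tk\to\tk_f$. A class in $K_0(V)$ has a rank, which is a continuous integer-valued function on the spectrum of $V$. Write it as a finite sum $\sum_in_ip_i$, with orthogonal projections $p_i\in V$, and send the class to $\sum_in_i[p_i]\in\tk_f(A)$. This is well defined and additive, because finitely many commuting projections lie in a finite-dimensional context. Rank commutes with unital $*$-homomorphisms between commutative algebras, so $r$ is defined on the colimit and is natural. Moreover, $rj=\mathrm{id}$.

\subsection{Main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
Let $e=1\otimes e_{11}\in B$, and let $p\in M_2(C(S^2))\subset B$ be the projection onto the Hopf line bundle. Then $K_0(B)$ is free abelian on $[e]$ and $[p]$.

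We work in $B$ if it is unital and in $B^+$ otherwise. Let $\xi_1,\xi_2\in\tk(B)$ be the classes of $e$ and $p$ in the contexts $C^*(1,e)$ and $C^*(1,p)$. The context
\[
V=(C(S^2)\otimes e_{11})\oplus\C(1-e)
\]
has a summand isomorphic to $C(S^2)$. Let $\xi_3\in\tk(B)$ come from the Bott class of this summand, that is, the Hopf bundle minus the trivial line bundle. It has rank zero, and its image under $\kappa$ is $[p]-[e]$. In the nonunital case all three classes vanish in $\tk(\C)$, as required.

The homomorphism $(\kappa,\kappa jr)\colon\tk(B)\to K_0(B)\oplus K_0(B)$ sends
\[
\xi_1\mapsto([e],[e]),\qquad\xi_2\mapsto([p],[p]),\qquad\xi_3\mapsto([p]-[e],0).
\]
These three images are linearly independent over $\Z$. Hence $\xi_1,\xi_2,\xi_3$ generate a copy of $\Z^3$.
\end{proof}

Since $rj=\mathrm{id}$, the theorem $K_0\simeq\tk_f\circ\KK$ of \cite{dSB} exhibits $K_0$ as a natural direct summand of $\tk\circ\KK$. Theorem~\ref{thm:K} shows that the complementary summand does not vanish.

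\section{Conclusions}\label{sec:conclusions}

The extension of the lattice of open sets is not the ideal lattice in general, but the discrepancy is confined to the character space. It disappears when that space has dimension at most one, and hence after a single passage to $2\times2$ matrices. For every unital $C^*$-algebra, the ideal lattice is recovered from $\TT(A)$ as the meets of prime elements. To this extent the diagram of contexts does carry the topology of the noncommutative space. For $K$-theory, stabilisation does not remove the discrepancy: a Bott class inside one context stays distinct from the corresponding difference of projections.

Two questions are left open here. For compact spaces with bad local structure, Theorem~\ref{thm:counter} gives an exact criterion, but we have not expressed it through a classical invariant such as dimension. And we have shown that the complement of $K_0$ in $\tk\circ\KK$ is nonzero without computing it.

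\end{document}
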